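# Sharp reverse inequalities for the generalized Lovász theta number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinjorgo and Sotirov proved that the generalized theta number $\vartheta_k(G)$ equals $\vartheta(G\square K_k)$ for vertex- and edge-transitive graphs. They conjectured that $\vartheta(G\square K_k)\le\vartheta_k(G)$ for all graphs, with equality when $\vartheta_k(G)=k\vartheta(G)$. Coutinho and Higino recently proved the inequality and disproved the equality clause. We prove the reverse inequality
$$\vartheta_k(G)\le (2-1/k)\,\vartheta(G\square K_k)$$
for all graphs. When $\vartheta_k(G)=k\vartheta(G)$, the factor improves to $4/3$. We also determine the worst-case ratio between the matrix-lifting bound and $\vartheta(G\square K_k)$. It is $8-4\sqrt3$ for $k=2$ and $1+(1+o(1))/(4k)$ for large $k$. All three constants are best possible for every $k\ge2$.

## 1. Introduction

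Throughout, $G=(V,E)$ is a simple graph on $n$ vertices, $k\ge2$ is an integer, and $w\in\mathbb R_+^V$. We omit $w$ from the notation when $w=\mathbf 1$. Let $\alpha_k(G;w)$ be the largest weight of an induced $k$-colorable subgraph.

A *representation* of $G$ is a family of unit vectors $(v_i)_{i\in V}$ in a Euclidean space with $v_i\perp v_j$ whenever $ij\in E$. The theta body is
$$\mathrm{TH}(G)=\{(\langle c,v_i\rangle^2)_{i\in V}:\ (v_i)\text{ a representation of }G,\ \|c\|=1\}.$$
We use the following standard facts [GLS, L]. The set $\mathrm{TH}(G)$ is compact, convex, and down-closed in $\mathbb R_+^V$. It contains the incidence vector of every independent set, and its points have coordinate sum at most $1$ on every clique. Finally, $\vartheta(G;w)=\max\{w^Ta:a\in \mathrm{TH}(G)\}$.

Define two compact, convex, down-closed sets
$$C_k(G)=\Big\{\Big(\sum_{r=1}^k z_{(i,r)}\Big)_{i\in V}: z\in\mathrm{TH}(G\square K_k)\Big\},\qquad M_k(G)=k\,\mathrm{TH}(G)\cap[0,1]^V.$$
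We compare three semidefinite upper bounds on $\alpha_k(G;w)$:
$$q_k(G;w)=\max_{x\in C_k(G)}w^Tx,\qquad \tau_k(G;w)=\max_{x\in M_k(G)}w^Tx,$$
$$\vartheta_k(G;w)=\max\{\sqrt w^{\,T}Y\sqrt w:\ 0\preceq Y\preceq I,\ \operatorname{tr}Y\le k,\ Y_{ij}=0\ (ij\in E)\}.\tag{1}$$

Thus $q_k(G)=\vartheta(G\square K_k)$. The parameter $\tau_k$, written $\theta_k$ in [CCOT, CH], is the matrix-lifting bound of [KSV] without entrywise nonnegativity. The parameter $\vartheta_k$ is the generalized theta number of Narasimhan and Manber [NM]. For $k\le n$ the usual constraint $\operatorname{tr}Y=k$ gives the same value, because moving $Y$ towards $I$ does not decrease the objective.

### Previous results

- Sinjorgo and Sotirov [SS] proved that $q_k(G)=\vartheta_k(G)=\min\{k\vartheta(G),n\}$ for vertex- and edge-transitive graphs. They showed that $\vartheta_k-q_k$ is unbounded in general. They conjectured that $q_k\le\vartheta_k$ always holds, with equality if $\vartheta_k=k\vartheta$.
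- Carli Silva, Coutinho, Oliveira and Tunçel [CCOT] extended the identity to graphs whose adjacency matrix lies in a homogeneous partially coherent algebra.
- Coutinho and Higino [CH, Theorem 2.1] proved that every graph satisfies
$$q_k(G)\le\tau_k(G)\le\vartheta_k(G).\tag{2}$$
They disproved the equality clause with $G=K_6\cup K_2$ and $k=3$, for which $\vartheta_3=3\vartheta=6$ and $q_3=5$ [CH, Proposition 2.2].

These results order the three bounds but do not determine how far apart they can be. We find the best constants in the reverse inequalities. To my knowledge the following theorems are new.

### New results

**Theorem 1.** For all $G$, $k$ and $w$,
$$\vartheta_k(G;w)\le\Big(2-\frac1k\Big)q_k(G;w).$$
For every $k$ the constant is best possible. This remains so for unweighted disjoint unions of cliques, and with $\tau_k$ in place of $q_k$.

The next theorem is the optimal replacement for the false equality clause.

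**Theorem 2.** Let $w\ne0$, and define $\delta\in[0,1)$ by $\vartheta_k(G;w)=(1-\delta^2)\,k\vartheta(G;w)$. Then
$$\vartheta_k(G;w)\le\frac{4(1+\delta)}{3+\delta}\,q_k(G;w).\tag{3}$$
In particular,
$$\vartheta_k(G)=k\vartheta(G)\quad\Longrightarrow\quad\vartheta_k(G)\le\tfrac43\,\vartheta(G\square K_k).$$
For every $k$, the constant $4/3$ in this implication is best possible. Moreover, for every integer $1\le s\le k/2$, inequality (3) is asymptotically tight along a sequence of unweighted graphs with $\delta\to1-2s/k$.

For the third theorem put
$$\eta=\arcsin\frac1{\sqrt k},\qquad h(t)=2t+\arcsin\frac{\sin t}{\sqrt{k-1}}\quad(0\le t\le\pi/2).$$
The function $h$ is continuous and strictly increasing, with $h(0)=0$ and $h(\eta/2)>\eta$. Let $\psi\in(0,\eta/2)$ be the unique solution of $h(\psi)=\eta$, and set
$$\rho_k=1/\cos^2\psi.$$

**Theorem 3.** For all $G$ and $k$ we have $M_k(G)\subseteq\rho_kC_k(G)$. Hence
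$$\tau_k(G;w)\le\rho_k\,q_k(G;w).$$
For every $k$ the constant is best possible, even for unweighted graphs. It satisfies
$$\rho_k\le\rho_2=8-4\sqrt3<1.072,\qquad \rho_k<1+\frac1{4k},\qquad \rho_k=1+\frac{1+o(1)}{4k}.$$

Both inequalities in (2) are equalities for vertex-transitive graphs. Theorems 1 and 3 therefore determine the optimal constant in each direction between any two of the three bounds.

The main tool is a construction that turns a representation of $G$ into one of $G\square K_k$ using one angle per vertex (Section 2). Section 3 proves the upper bounds on $\vartheta_k$, and Sections 4 and 5 prove sharpness. Section 6 gives further sharp consequences, including the integrality gap of $\vartheta_k$ on perfect graphs.

## 2. Constructing points of $C_k(G)$

Fix unit vectors $\sigma_1,\dots,\sigma_k\in\mathbb R^{k-1}$ with pairwise inner products $-1/(k-1)$. The first lemma is a geometric form of the symmetry reduction of Gvozdenović and Laurent [GL].

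**Lemma 4.** A vector $x$ lies in $C_k(G)$ if and only if there are a representation $(v_i)$ of $G$, a unit vector $c$, and an orthogonal projection $P$ such that
$$Pc=c,\qquad\|Pv_i\|^2=\frac1k,\qquad x_i=k\langle c,v_i\rangle^2\quad(i\in V).\tag{4}$$

*Proof.* Given (4), put
$$u_{i,r}=Pv_i\oplus\big((I-P)v_i\otimes\sigma_r\big).$$
Then $\langle u_{i,r},u_{j,r}\rangle=\langle v_i,v_j\rangle$. For $r\ne l$,
$$\langle u_{i,r},u_{i,l}\rangle=\frac1k-\frac{1-1/k}{k-1}=0.$$
So $(u_{i,r})$ is a representation of $G\square K_k$. Since $\langle c\oplus0,u_{i,r}\rangle=\langle c,v_i\rangle$, we get $x\in C_k(G)$.

Conversely, let $x\in C_k(G)$. Averaging over permutations of $K_k$ shows that $z_{(i,r)}=x_i/k$ defines a point of $\mathrm{TH}(G\square K_k)$. After changing signs, we obtain a representation $(u_{i,r})$ and a unit vector $c_0$ in a space $\mathcal H$ with $\langle c_0,u_{i,r}\rangle=\sqrt{x_i/k}$. In $\mathcal H^k$ put
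$$v_i=k^{-1/2}(u_{i,1},\dots,u_{i,k}),\qquad c=k^{-1/2}(c_0,\dots,c_0),$$
and let $P$ be the projection onto $\{(u,\dots,u):u\in\mathcal H\}$. Then $(v_i)$ is a representation of $G$, $Pc=c$, and $\langle c,v_i\rangle=\sqrt{x_i/k}$. Finally, $\|Pv_i\|^2=k^{-2}\|\sum_ru_{i,r}\|^2=1/k$. ∎

For $a\in[0,1]$ and real $\omega,t$, define
$$F_\omega(a,t)=a\cos^2t+(1-a)\sin^2(\omega-t).$$

**Lemma 5 (rotation lemma).** Let $a\in\mathrm{TH}(G)$ and $\omega\in\mathbb R$. Suppose that $F_\omega(a_i,t_i)=1/k$ for every $i\in V$. Then $(ka_i\cos^2t_i)_{i\in V}\in C_k(G)$.

*Proof.* Write $a_i=\langle c,v_i\rangle^2$. In $\mathbb R^2$ let $e(t)=(\cos t,\sin t)$ and $f=(\sin\omega,-\cos\omega)$, so that $\langle f,e(t)\rangle=\sin(\omega-t)$. Put
$$v_i'=v_i\otimes e(t_i),\qquad c'=c\otimes e(0),\qquad P=cc^T\otimes e(0)e(0)^T+(I-cc^T)\otimes ff^T.$$
Then $(v_i')$ is a representation of $G$, and $P$ is an orthogonal projection fixing $c'$. Also $\|Pv_i'\|^2=F_\omega(a_i,t_i)=1/k$ and $\langle c',v_i'\rangle^2=a_i\cos^2t_i$. Apply Lemma 4. ∎

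We use this lemma with two different values of $\omega$.

**Proof of the inclusion in Theorem 3.** Let $ka\in M_k(G)$, so that $a\in\mathrm{TH}(G)$ and all $a_i\le1/k$. Take $\omega=\eta-\psi$. Since $\psi<\pi/4$, we have $\cos^2\psi\ge1/k$, and so
$$F_\omega(a_i,-\psi)=a_i\cos^2\psi+\frac{1-a_i}{k}\ge\frac1k.$$
The definition of $\psi$ gives $\sin(\eta-2\psi)=\sin\psi/\sqrt{k-1}$. Hence
$$F_\omega(a_i,\psi)=a_i\cos^2\psi+(1-a_i)\frac{\sin^2\psi}{k-1}\le\frac1k,$$
because this expression is increasing in $a_i$ and equals $1/k$ at $a_i=1/k$.

By continuity there is $t_i\in[-\psi,\psi]$ with $F_\omega(a_i,t_i)=1/k$. Lemma 5 and down-closedness now give $(\cos^2\psi)\,ka\in C_k(G)$. ∎

**The size of $\rho_k$.** For $k=2$ we have $h(t)=3t$ and $\psi=\pi/12$, so $\rho_2=8-4\sqrt3$. In general, expanding $\sin(\eta-2\psi)=\sin\psi/\sqrt{k-1}$ gives
$$\sin\psi\,\Big(\sqrt{\tfrac k{k-1}}+2\sqrt{k-1}\cos\psi\Big)=\cos2\psi.\tag{5}$$
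The left side is at least $(1+2\sqrt{k-1})\sin\psi\cos\psi$, and the right side is at most $\cos^2\psi$. Thus
$$\rho_k-1=\tan^2\psi\le(1+2\sqrt{k-1})^{-2}<\frac1{4k}.$$
For $k\ge3$ this also gives $\rho_k-1<0.069<\rho_2-1$. As $k\to\infty$ we have $\psi\to0$, and (5) gives $2\sqrt k\,\psi\to1$. This proves the stated estimates.

For the second application define
$$\phi(y)=\begin{cases}y-y^2/4,&0\le y\le2,\\ 1,&y\ge2.\end{cases}$$

**Proposition 6.** If $a\in\mathrm{TH}(G)$, then $(\phi(ka_i))_{i\in V}\in C_k(G)$.

*Proof.* Let $b_i=\min\{a_i,1/(k-1)\}$, so that $b\in\mathrm{TH}(G)$. By Lemma 5 and down-closedness, it suffices to find angles $t_i$ with
$$F_\eta(b_i,t_i)=1/k\qquad\text{and}\qquad kb_i\cos^2t_i\ge\phi(ka_i).$$

If $a_i\ge1/(k-1)$, take $t_i=\eta$. Since $\cos^2\eta=(k-1)/k$, we get $F_\eta(b_i,\eta)=1/k$ and $kb_i\cos^2\eta=1$.

Otherwise $b_i=a_i$ and $y:=ka_i<2$. Define $\gamma\in[0,\pi/4)$ by $\sin^2\gamma=y/4$. We have $F_\eta(a_i,0)=a_i+(1-a_i)/k\ge1/k$. We claim that
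$$F_\eta(a_i,\min\{\gamma,\eta\})\le1/k.$$
If $\gamma\ge\eta$, this holds because $F_\eta(a_i,\eta)=a_i(k-1)/k$. If $\gamma<\eta$, then
$$0\le\sqrt k\sin(\eta-\gamma)=\cos\gamma-\sqrt{k-1}\sin\gamma\le\cos\gamma-\sin\gamma\le\cos2\gamma=1-\frac y2.$$
Therefore $kF_\eta(a_i,\gamma)\le y(1-y/4)+(1-y/2)^2=1$, which proves the claim.

By continuity some $t_i\in[0,\gamma]$ satisfies $F_\eta(a_i,t_i)=1/k$. For this angle, $y\cos^2t_i\ge y\cos^2\gamma=\phi(y)$. ∎

## 3. Upper bounds on $\vartheta_k$

The next lemma starts from Lovász's passage from a feasible matrix to a representation [L]. It also keeps the information supplied by the constraint $Y\preceq I$.

**Lemma 7.** For all $G,k,w$ there is $a\in\mathrm{TH}(G)$ such that, with $y_i=ka_i$,
$$\vartheta_k(G;w)\le(1+d)\sum_{i\in V}w_i\frac{y_i}{1+dy_i}\qquad\text{for every }d\ge0.\tag{6}$$

*Proof.* We may assume $\Theta:=\vartheta_k(G;w)>0$. Write an optimal matrix $Y$ in (1) as the Gram matrix of vectors $g_i$. Then
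$$c=\Theta^{-1/2}\sum_i\sqrt{w_i}\,g_i$$
is a unit vector. Let $v_i=g_i/\|g_i\|$ when $g_i\neq0$. When $g_i=0$, let $v_i$ be a new unit vector orthogonal to all the others and to $c$. Then $a_i=\langle c,v_i\rangle^2$ defines a point of $\mathrm{TH}(G)$.

Put $u_i=\langle c,g_i\rangle$, so that $u_i^2=a_iY_{ii}$. Summing over the indices with $a_i>0$, we have
$$\sum\sqrt{w_i}\,u_i=\sqrt\Theta,\qquad\sum u_i^2\le1,\qquad\sum\frac{u_i^2}{y_i}\le\frac{\operatorname{tr}Y}k\le1.$$
The middle inequality holds because $\sum_i g_ig_i^T$ has the same nonzero eigenvalues as $Y$. By Cauchy–Schwarz,
$$\Theta\le\Big(\sum u_i^2\Big(d+\frac1{y_i}\Big)\Big)\Big(\sum\frac{w_iy_i}{1+dy_i}\Big),$$
and the first factor is at most $1+d$. ∎

For this point $a$, Proposition 6 and the formula for $\vartheta(G;w)$ give
$$\sum_iw_i\phi(y_i)\le q_k(G;w),\qquad\sum_iw_iy_i\le k\vartheta(G;w).\tag{7}$$

**Proof of the inequality in Theorem 1.** Take $d=1-1/k\ge1/2$. By (6) and (7), it suffices to show that $y/(1+dy)\le\phi(y)$ for $0\le y\le k$.

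For $y\le2$ this follows from $(1-y/4)(1+y/2)=1+y(2-y)/8\ge1$. For $2\le y\le k$ it is the inequality $y\le1+dy$, which is equivalent to $y\le k$. ∎

**Proof of the inequality in Theorem 2.** For $d\ge0$, direct expansion gives
$$\big(4d\phi(y)+(1-d)^2y\big)(1+dy)-(1+d)^2y=\begin{cases}d^2y^2(2+d-y),&0\le y\le2,\\ d\,\big(2-(1-d)y\big)^2,&y\ge2.\end{cases}$$
Both expressions are nonnegative. Combining this with (6) and (7), and suppressing the arguments $(G;w)$, we obtain
$$(1+d)\,\vartheta_k\le4d\,q_k+(1-d)^2\,k\vartheta\qquad(d\ge0).\tag{8}$$
The case $d=0$ is the known bound $\vartheta_k\le k\vartheta$. Since also $\vartheta_k>0$, the number $\delta$ is well defined.

If $\delta>0$, put $d=\delta$ and substitute $k\vartheta=\vartheta_k/(1-\delta^2)$. Then
$$4\delta\,q_k\ge\Big(1+\delta-\frac{1-\delta}{1+\delta}\Big)\vartheta_k=\frac{\delta(3+\delta)}{1+\delta}\,\vartheta_k,$$
which is (3). If $\delta=0$, then (8) gives $4q_k\ge(3-d)\vartheta_k$ for all $d>0$. Let $d\to0$. ∎

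## 4. Sharpness in Theorems 1 and 2

If $V$ is partitioned into a set $S$ and $m$ cliques, then (2) and the definition of $M_k(G)$ give
$$q_k(G)\le\tau_k(G)\le|S|+km.\tag{9}$$

### 4.1 Disjoint unions of cliques

Let $1\le s<k\le L\le p$ and $m\ge1$ be integers. Let $G$ be the disjoint union of $p$ copies of $K_s$ and $m$ copies of $K_L$. By (9) and the obvious coloring,
$$\vartheta(G)=p+m,\qquad\alpha_k(G)=q_k(G)=\tau_k(G)=ps+km.$$

Choose one vertex from each clique, uniformly and independently. Define a random vector $g\in\mathbb R^V$ with entry $\sqrt{s/p}$ at the chosen vertices of the small cliques, entry $\sqrt{(k-s)/m}$ at the chosen vertices of the large cliques, and entry $0$ elsewhere. The matrix $Y_0=\mathbb E\,gg^T$ is positive semidefinite and entrywise nonnegative. It vanishes on edges and has trace $k$.

We have $Y_0=(\mathbb Eg)(\mathbb Eg)^T+\operatorname{Cov}(g)$ and $\|\mathbb Eg\|^2=1+(k-s)/L$. The covariance matrix is block diagonal. Its blocks are at most $\frac1pI$ on the small cliques and at most $\frac{k-s}{mL}I$ on the large ones. Hence $Y_0\preceq(1+2k/L)I$, and $Y_0/(1+2k/L)$ is feasible in (1). Since $\mathbf 1^Tg$ is constant,
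$$\vartheta_k(G)\ge\frac{\big(\sqrt{ps}+\sqrt{m(k-s)}\big)^2}{1+2k/L}.\tag{10}$$

**Sharpness in Theorem 1.** Take $s=1$, $p=k^2L$ and $m=(k-1)L$. Then
$$\alpha_k=q_k=\tau_k=k(2k-1)L,\qquad \vartheta_k\ge\frac{(2k-1)^2L}{1+2k/L}.$$
As $L\to\infty$, the ratio $\vartheta_k/q_k$ tends to $2-1/k$. This completes the proof of Theorem 1. ∎

**Tightness of (3).** For $1\le s\le k/2$, take $p=(k-s)L$ and $m=sL$. Then $k\vartheta=k^2L$ and $q_k=s(2k-s)L$. Inequality (10), and inequality (8) with $d=1-2s/k$, give
$$\frac{4s(k-s)L}{1+2k/L}\le\vartheta_k\le4s(k-s)L.$$
So $\delta\to1-2s/k$ and $\vartheta_k/q_k\to4(k-s)/(2k-s)$. The latter is the value of $4(1+\delta)/(3+\delta)$ at $\delta=1-2s/k$.

### 4.2 Graphs with $\vartheta_k=k\vartheta$ exactly

Let $L\ge2$, and put
$$\Omega=[k]\times[L],\qquad p=L-1,\qquad m=(k-1)L.$$
The vertices of $G$ are $p$ copies of each set $T\times[L]$ with $T\in\binom{[k]}2$, together with $m$ copies of each singleton subset of $\Omega$. Two vertices are adjacent when their sets are disjoint. For $z\in\Omega$, the vertices whose sets contain $z$ form an independent set $I_z$ of size
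$$\nu=p(k-1)+m=(k-1)(2L-1).$$

We first show that $\vartheta(G)=\nu$. The singleton vertices split into $m$ cliques, each containing one copy of every singleton. The other vertices split into $p$ copies of the Kneser graph $K(k,2)$.

For $k\ne3$ we have $\vartheta(K(k,2))=k-1$. This is trivial for $k=2$ and is proved in [L] for $k\ge4$. Restricting a point of $\mathrm{TH}(G)$ to each part therefore gives $\vartheta(G)\le p(k-1)+m=\nu$.

For $k=3$, one copy of $K(3,2)$ together with one of the $m$ cliques can be covered by three cliques. Each consists of a set $T\times[L]$ and the singletons outside it. Thus $\vartheta(G)\le3p+(m-p)=\nu$ in this case too.

Now let
$$Y=\frac1{L\nu}\sum_{z\in\Omega}\mathbf 1_{I_z}\mathbf 1_{I_z}^T.$$
This matrix is positive semidefinite, vanishes on edges, has trace $k$, and satisfies $\mathbf 1^TY\mathbf 1=k\nu$. Its nonzero eigenvalues are those of the nonnegative matrix $\big(|I_z\cap I_{z'}|/(L\nu)\big)_{z,z'}$. Every row sum of that matrix equals
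$$\frac{2Lp(k-1)+m}{L\nu}=1.$$
Hence $Y\preceq I$, and $\vartheta_k(G)=k\nu=k\vartheta(G)$.

On the other hand, (9) gives $q_k(G)\le p\binom k2+km=k(k-1)(3L-1)/2$. Therefore
$$\frac{\vartheta_k(G)}{q_k(G)}\ge\frac{4L-2}{3L-1}\longrightarrow\frac43 .$$
This completes the proof of Theorem 2. ∎

## 5. Sharpness in Theorem 3

Let $m\ge2$ and $N=km$. Let $H_N$ be the graph whose vertices are the subsets of $[N]$ of size $1$ or $m$, with two sets adjacent when they are disjoint. Put
$$x^*_S=k|S|/N.$$
The vector $x^*/k$ is the average of the incidence vectors of the $N$ independent sets $\{S:j\in S\}$. Since $x^*\le\mathbf 1$, we have $x^*\in M_k(H_N)$.

**Lemma 8.** If $0\le t<\pi/2$ and $(\cos^2t)\,x^*\in C_k(H_N)$, then
$$h(t)\ge\arcsin\sqrt{\frac{m-1}{N-1}}.$$

*Proof.* Take $(v_S)$, $c$ and $P$ as in Lemma 4. After changing signs, we may assume
$$\langle c,v_S\rangle=\sqrt{|S|/N}\,\cos t.$$
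The vectors $e_j=v_{\{j\}}$ are orthonormal. For an $m$-set $S$, put $e_S=m^{-1/2}\sum_{j\in S}e_j$.

Let $(S_1,\dots,S_k)$ be a uniformly random ordered partition of $[N]$ into $m$-sets. Both $(e_{S_r})_r$ and $(v_{S_r})_r$ are orthonormal systems, and $e_{S_r}\perp v_{S_l}$ for $r\ne l$. Define the unit vectors
$$\bar e=\frac1{\sqrt k}\sum_re_{S_r}=\frac1{\sqrt N}\sum_je_j,\qquad\bar v=\frac1{\sqrt k}\sum_rv_{S_r},$$
$$\xi=\frac{e_{S_1}-e_{S_2}}{\sqrt2},\qquad\zeta=\frac{v_{S_1}-v_{S_2}}{\sqrt2}.$$
We will show that, for small $t$, the vectors $\xi$ and $\zeta$ are close on average while their projections have different lengths.

We have $\langle c,\bar e\rangle=\langle c,\bar v\rangle=\cos t$, so $\langle\bar e,\bar v\rangle\ge\cos^2t-\sin^2t$. By the symmetry of the parts,
$$\mathbb E\langle\xi,\zeta\rangle=\mathbb E\langle e_{S_1},v_{S_1}\rangle=\mathbb E\langle\bar e,\bar v\rangle\ge\cos2t.\tag{11}$$

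To estimate the projections we use the following identity. Let $\varepsilon\in\mathbb R^D$ be a random unit vector orthogonal to $\mathbf 1$ whose distribution is invariant under permutations of the coordinates. Then $\mathbb E\,\varepsilon\varepsilon^T=(I-\mathbf 1\mathbf 1^T/D)/(D-1)$. So if $b_1,\dots,b_D$ are fixed vectors with $\|Pb_j\|^2=1/k$, and $\bar b=D^{-1/2}\sum_jb_j$, then
$$\mathbb E\Big\|P\sum_j\varepsilon_jb_j\Big\|^2=\frac{D/k-\|P\bar b\|^2}{D-1}.\tag{12}$$

Applying (12) to $e_1,\dots,e_N$ gives
$$\mathbb E\|P\xi\|^2=\frac{m-\|P\bar e\|^2}{N-1}\ge\frac{m-1}{N-1}.\tag{13}$$
Next condition on the unordered partition, and apply (12) to the $k$ vectors $v_S$ of its parts. Since $Pc=c$, we have $\|P\bar v\|\ge\langle c,\bar v\rangle=\cos t$. Hence
$$\mathbb E\|P\zeta\|^2=\frac{1-\mathbb E\|P\bar v\|^2}{k-1}\le\frac{\sin^2t}{k-1}.\tag{14}$$

Define $\alpha,\beta\in[0,\pi/2]$ by $\sin^2\alpha=\mathbb E\|P\xi\|^2$ and $\sin^2\beta=\mathbb E\|P\zeta\|^2$. Applying Cauchy–Schwarz separately on the range and the kernel of $P$ gives
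$$\mathbb E\langle\xi,\zeta\rangle\le\sin\alpha\sin\beta+\cos\alpha\cos\beta=\cos(\alpha-\beta).$$
With (11) this yields $\alpha\le2t+\beta$. By (14), $2t+\beta\le h(t)$. The lemma now follows from (13). ∎

**Completion of the proof of Theorem 3.** Fix $0<t<\psi$, so that $h(t)<\eta$. As $m\to\infty$, the lower bound in Lemma 8 tends to $\eta$. So for large $m$ we have $(\cos^2t)x^*\notin C_k(H_N)$. By separation there is a real vector $w$ with
$$(\cos^2t)\,w^Tx^*>\max_{x\in C_k(H_N)}w^Tx.\tag{15}$$
Replacing $w$ by its positive part does not decrease the left side. It does not change the right side, by down-closedness. After a small perturbation and scaling, we may assume that $w$ has positive integer entries.

Form $G$ from $H_N$ by replacing each vertex $S$ with $w_S$ copies, adjacency still being disjointness. Averaging the independent sets of vertices containing a given $j\in[N]$ shows that $\tau_k(G)\ge w^Tx^*$.

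Now take any $x\in C_k(G)$, and for each $S$ select a copy on which $x$ is largest. The selected vertices induce $H_N$, and the restriction of $x$ to them lies in $C_k(H_N)$. Hence $q_k(G)\le q_k(H_N;w)$.

By (15), $\tau_k(G)/q_k(G)>1/\cos^2t$. Letting $t\uparrow\psi$ shows that $\rho_k$ is best possible. ∎

## 6. Further sharp consequences

Let $\vartheta_k'(G)$ be defined by (1) with $w=\mathbf 1$ and the additional constraint that $Y$ is entrywise nonnegative [KSV]. The same program with $k=1$ defines Schrijver's number $\vartheta'$. It is known that $\vartheta'(G\square K_k)\le\vartheta_k'(G)$, by [KSV] and [CH, Theorem 4.2].

Let $\Psi_k(\overline G)$ be the least possible value of the right side of (9). Narasimhan proposed the inequality $\vartheta_k(G)\le\Psi_k(\overline G)$; see [CCOT, BS]. It fails, for instance, on the example $K_6\cup K_2$ above. Part (b) below gives the optimal correction.

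**Corollary 9.** The following inequalities hold, and in each of them the constant is best possible for every $k\ge2$.

(a) If $G$ is perfect, then $\vartheta_k(G;w)\le(2-1/k)\,\alpha_k(G;w)$.

(b) For every graph, $\vartheta_k(G)\le(2-1/k)\,\Psi_k(\overline G)$.

(c) For every graph, $\vartheta_k'(G)\le(2-1/k)\,\vartheta'(G\square K_k)$.

*Proof.* With $d=1-1/k$, Lemma 7 reads
$$\vartheta_k(G;w)\le\Big(2-\frac1k\Big)\sum_iw_i\frac{ka_i}{1+(k-1)a_i}.\tag{16}$$

(a) For a perfect graph, $\mathrm{TH}(G)$ is the convex hull of the incidence vectors of independent sets [GLS]. So there is a random independent set containing each vertex $i$ with probability $a_i$. As in the usual rounding for maximum coverage, take the union of $k$ independent samples. It is $k$-colorable, and it contains $i$ with probability
$$1-(1-a_i)^k\ge\frac{ka_i}{1+(k-1)a_i}.$$
Here we used $(1-a_i)^{k-1}(1+(k-1)a_i)\le1$, which follows from the AM–GM inequality. Now apply (16).

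(b) This follows from Theorem 1 and (9).

(c) Run the proof of Lemma 7 on an optimal matrix for $\vartheta_k'(G)$. This gives (16) for $\vartheta_k'(G)$, with a representation satisfying $\langle v_i,v_j\rangle\ge0$ and $\langle c,v_i\rangle=\sqrt{a_i}$. Let $(f_r)$ and $(e_i)$ be the standard bases of $\mathbb R^k$ and $\mathbb R^V$. Put
$$u_{i,r}=\frac{\sqrt{a_i}\ \oplus\ \big((v_i-\sqrt{a_i}\,c)\otimes f_r\big)\ \oplus\ \big(\sqrt{(k-1)a_i}\;e_i\otimes\sigma_r\big)}{\sqrt{1+(k-1)a_i}}.$$
These are unit vectors, and $u_{i,r}\perp u_{i,l}$ for $r\ne l$. For $i\ne j$, the inner product $\langle u_{i,r},u_{j,l}\rangle$ is a positive multiple of $\langle v_i,v_j\rangle$ if $r=l$, and of $\sqrt{a_ia_j}$ if $r\ne l$. So $(u_{i,r})$ is a representation of $G\square K_k$ with nonnegative inner products.

The first coordinate of $u_{i,r}$ is $\sqrt{z_i}$, where $z_i=a_i/(1+(k-1)a_i)$. Let $Z=k\sum_iz_i$, which is positive by (16). The Gram matrix of the vectors $\sqrt{z_i/Z}\,u_{i,r}$ is feasible for $\vartheta'(G\square K_k)$. The sum of these vectors has first coordinate $\sqrt Z$, so the objective value is at least $Z$. With (16) this proves (c).

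For sharpness, use the graphs with $s=1$, $p=k^2L$ and $m=(k-1)L$ from Section 4.1. They are perfect and satisfy
$$\alpha_k(G)=\vartheta'(G\square K_k)=\Psi_k(\overline G)=k(2k-1)L.$$
The matrix used in (10) is entrywise nonnegative, so (10) also bounds $\vartheta_k'(G)$ from below. Let $L\to\infty$. ∎
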